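\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Circle actions near isolated degenerate orbits]{Hamiltonian circle actions near isolated degenerate orbits: a sharp criterion and optimal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which singularities force the existence of a Hamiltonian torus action near an isolated corank 1 orbit of a $C^\infty$ integrable system. The condition is that the Taylor series of the reduced Hamiltonian is not divisible by the square of a singular series with semidefinite Hessian. If the reduced Hamiltonian has order $m\le3$, in particular for parabolic orbits, the action exists for $C^k$ systems with any $k\ge m$, and its generators are again $C^k$. The proof rests on showing that, for arbitrary singularities, a circle action with a continuous generator and bounded periods is as smooth as the system.

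\noindent\textit{Keywords}: Liouville integrability; degenerate orbit; parabolic orbit; circle action; finite smoothness.

\noindent\textit{Subject classification}: 37J35, 53D20, 58K05, 70H06
\end{abstract}

\maketitle

\section{Introduction}

A singular closed orbit of an integrable system with two degrees of freedom is usually studied through a model
$$
F=(H(x,y,\lambda),\lambda)\colon \R^3\times S^1\to\R^2,\qquad \omega=dx\wedge dy+d\lambda\wedge d\varphi,
$$
in which the integral $\lambda$ generates a circle action. For $H=x^2-y^3+\lambda y$ one gets a parabolic orbit. To bring a given system to a form of this kind, one must first find a periodic integral. This paper is about when such an integral exists and how smooth it is.

Let $(M^{2n},\omega)$ be a $C^\infty$ symplectic manifold and $2\le k\le\infty$. A \textit{$C^k$ integrable system} is a $C^k$ map $F\colon M\to\R^n$ whose components Poisson commute and whose regular points are dense. Let $\beta$ be a compact orbit of corank 1, that is, of dimension $n-1\ge1$. We call $\beta$ \textit{isolated} if all points of $F^{-1}(F(\beta))\setminus\beta$ close to $\beta$ are regular. After an affine change of the integrals,
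$$
F=(H,G),\qquad G=(G_1,\dots,G_{n-1}),
$$
where $F$ and $dH$ vanish at the points of $\beta$. The \textit{reduced Hamiltonian} $H_0(x,y)$ is the restriction of $H$ to a small disc transversal to $\beta$ in $\{G=0\}$.

A system-preserving torus action that is transitive on a compact orbit is known to exist if the orbit is non-degenerate \cite{Zung1996,MZ} or mildly degenerate \cite{BZ}. It also exists for analytic systems under finiteness conditions \cite{Zung2000,Zung2003,Kud}; see the survey \cite[Section 4]{ZungSurvey}. Kudryavtseva and Martynchuk \cite{KM} proved that a parabolic orbit of a $C^\infty$ system admits a free $C^\infty$ Hamiltonian circle action. Their argument uses the normal form $x^2-y^3+\lambda y$ and repeated applications of Hadamard's lemma, which in finite smoothness would cost derivatives. For regular tori in low smoothness, see \cite{AX}.

We call a series in $\R[[x,y]]$ \textit{admissible} if it is not divisible by $f^2$ for any series $f$ with
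$$
f(0)=0,\qquad df(0)=0,\qquad \det\operatorname{Hess}f(0)\ge0 .
$$
Series of order at most 3 are admissible, and so are series with finite Milnor number, as well as $x^2y^2$ and $x^3y^3$. The series $0$, $x^4$ and $(x^2+y^2)^2$ are not. We prove the following.

i) If $k=\infty$, the orbit $\beta$ is isolated and the Taylor series $\hat H_0$ is admissible, then there is a smooth $F$-preserving Hamiltonian $\mathbb T^{n-1}$ action near $\beta$ (Theorem~\ref{thm/main}). Conversely, every germ with a non-admissible Taylor series is the reduced Hamiltonian of an orbit that has no such action, not even a continuous one (Theorem~\ref{thm/converse}).

ii) If $\beta$ is isolated and $H_0$ has order $m\le3$, then the action exists for every $k\ge m$ and is generated by $C^k$ functions (Theorem~\ref{thm/main}). This regularity is optimal.

iii) In both cases the periodic integrals depend continuously on $F$ in the $C^k$ topology (Corollary~\ref{cor/persistence}). For parabolic orbits and $k=\infty$, this was left open in \cite[Section 4]{KM}.

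Nothing is assumed about the way $H_0$ is unfolded by the parameters $G$. Infinitely degenerate singularities, such as $x^2+e^{-1/y^2}$, $x^2y+e^{-1/y^2}$ or $x^2y^2+e^{-1/(x^2+y^2)}$, are allowed.

As in \cite{KM}, we write the return map as a shift along the reduced flow; such shifts were studied in general by Maksymenko \cite{Mak}. However, we never estimate derivatives of the shift function. We only show that it is close to a constant. Smoothness then comes from a general result, Theorem~\ref{thm/regularity}, which holds in any corank and makes no assumption on the singularities.

\section{Main results}

For $u\in\R^n$, let $X_u$ be the Hamiltonian vector field of $\sum u_iF_i$ and $\Phi^u$ its time-1 map. Sufficiently near a compact orbit, $\Phi^u$ is defined for $u$ in any given bounded set. We call $u$ a \textit{period} of $z$ if $\Phi^u(z)=z$. If $\gamma$ is a trajectory of a vector field with Lipschitz constant at most $1/2$, then $|\dot\gamma(t)-\dot\gamma(0)|\le(e^{t/2}-1)|\dot\gamma(0)|$, and hence (cf.~\cite{Yorke})
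\begin{equation}\label{eq/yorke}
|\dot\gamma(0)|\le2\,|\gamma(1)-\gamma(0)|.
\end{equation}

Let $\beta$ be an isolated compact orbit of corank 1. We assume that one of the following holds:
\begin{itemize}
\item[(A)] $H_0$ has order $m\le\min(3,k)$;
\item[(B)] $k=\infty$, and $\hat H_0$ is admissible of order $m\ge4$.
\end{itemize}
Here the order is the degree of the first non-zero homogeneous part of the Taylor expansion; this part is called the initial form.

Take an $(n+1)$-disc $\Sigma$ transversal to $\beta$ at a point $P$. It has $C^k$ coordinates $(x,y,\lambda)$ centred at $P$, with $\lambda=G$. Let $Z=X_H-\sum c_iX_{G_i}$ be the projection of $X_H$ to $\Sigma$; note that $c_i(P)=0$. On each disc $\lambda=\mathrm{const}$, it is the Hamiltonian vector field of $H_\lambda=H(\cdot,\cdot,\lambda)$ for the area form induced by $\omega$. Denote its flow by $\phi^t$.

Every period $(0,v)\in\R\times\R^{n-1}$ of $P$ defines a return map $\mu\colon(\Sigma,0)\to(\Sigma,0)$, namely $\Phi^{(0,v)}$ followed by the projection along the flows of $G$. This map is $C^{k-1}$ and preserves $H$, $\lambda$ and the area forms, so it commutes with $\phi^t$. We write $\mu_\lambda$ for its restrictions to the discs.

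\begin{theorem}\label{thm/return}
There are an integer $q\ge1$ and $\tau_0\in\R$ such that $\mu^q(z)=\phi^{\tau(z)}(z)$ for all regular points $z\in\Sigma$ near the origin, where $\tau(z)\to\tau_0$ as $z\to0$.
\end{theorem}

\begin{proof}
We freely replace $\mu$ by its powers. Choose the coordinates so that $\partial_x^mH_0(0)\ne0$ and, in case (B), so that the area forms are $dx\wedge dy$. Let $\Gamma$ be the zero set of $H_0$ in a small square. By Rolle's theorem, $\Gamma$ meets each line $y=c$ in at most $m$ points. A non-trivial continuum in $\Gamma$ through the origin therefore meets all these lines for small $c$ of one sign. Thus:

\smallskip
$(*)$ \textit{among any $2m+1$ non-trivial continua in $\Gamma$ containing the origin, two have another point in common.}
\smallskip

Step 1. In case (B), we first describe the Taylor series of $\mu_0$.

The linear part of $\mu_0$ is not hyperbolic. Indeed, suppose it has an eigenvalue of modulus $\kappa>1$, and let $z$ lie on the stable manifold. Then $H_0(z)=0$ and
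$$
|dH_0(z)|=|dH_0(\mu^jz)\,d\mu_0^j(z)|\le C(\kappa-\varepsilon)^{-j(m-1)}(\kappa+\varepsilon)^j\to0,
$$
although $\beta$ is isolated. Nor is the linear part an irrational rotation: in Birkhoff coordinates $\hat H_0$ would be a series in $x^2+y^2$, hence divisible by $(x^2+y^2)^2$. So we may assume that the linear part is unipotent. Taking the formal logarithm, we get $\hat\mu_0=\exp X_S$. Here $S$ has order at least 2, has a degenerate Hessian, and belongs to the algebra $\mathcal A$ of series that Poisson commute with $\hat H_0$.

We have $\mathcal A=\R[[h]]$ for some series $h$ with $h(0)=0$; cf.~\cite{MM}. To see this, note that the initial form of an element of $\mathcal A$ commutes with that of $\hat H_0$, so it is determined by its degree up to a factor. Hence $\mathcal A$ is a finite $\R[[\hat H_0]]$-module, and the order is a valuation on its fraction field. By completeness, the valuation ring is the integral closure of $\R[[\hat H_0]]$ in this field. It lies in the normal ring $\R[[x,y]]$ and so equals $\mathcal A$. Thus $\mathcal A$ is a complete discrete valuation ring with residue field $\R$.

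Let $p$ be the order of $\hat H_0$ as a series in $h$. If $p\ge2$, admissibility and $m\ge4$ force $h$ to be a non-degenerate saddle and $p\le3$. In that case $h^2$ divides $S$, because the Hessian of $S$ is degenerate. We draw two conclusions, valid for every $p$.
\begin{itemize}
\item[(a)] For all $t$ with at most one exception, $S-t\hat H_0$ is a divisor of $\hat H_0$ of order at least 4. In particular, it is admissible.
\item[(b)] If the initial form of $H_0$ does not change sign, then $p\le2$, and therefore $X_S=\sigma\hat Z$ for some series $\sigma$.
\end{itemize}
Both remain true for powers of $\mu$.

Step 2. Let $\mathcal T$ be the set of all limits $t=\lim t_j$, where $\mu(z_j)=\phi^{t_j}(z_j)$ for regular points $z_j\to0$ of $\Sigma$. We claim that $\mathcal T\ne\emptyset$ for a suitable power of $\mu$. In this step $\lambda=0$.

Suppose first that the initial form of $H_0$ changes sign, as it does when $m=3$. Take a small sector bounded by two rays on which the signs are opposite and by an arc transversal to $\Gamma$. The arc meets the curve $\Gamma\setminus\{0\}$ an odd number of times. Hence some component of this curve in the sector is a half-trajectory $\gamma$ of $Z$ tending to the origin. Apply $(*)$ to the iterates of a short terminal piece of $\gamma\cup\{0\}$. We get $\mu^q(\gamma(s))=\gamma(s')$ for some $q\ge1$ and some $s,s'$. Then $\mu^q=\phi^{s'-s}$ on a terminal piece of $\gamma$.

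In the remaining cases there is a bounded function $t(z)$ such that
$$
|\mu(z)-\phi^{t(z)}(z)|=o(|z|^{m-1}).
$$
For $m=2$ this holds after squaring $\mu$, since the area-preserving linear maps that preserve the Hessian are $\pm\exp(t\,DZ(0))$. For $m\ge4$, realise the series $\sigma$ of (b) by a smooth function and take the time-1 map of $\sigma Z$. Now let $z\to0$ along a ray on which the initial form is non-zero. The points $\mu(z)$ and $z'=\phi^{t(z)}(z)$ lie on the same level, at distance $o(|dH_0(z')|)$. As $dH_0$ is Lipschitz, this level is a single graph in a square around $z'$ of size comparable to $|dH_0(z')|$, where $|Z|$ is also comparable to $|dH_0(z')|$. Therefore $\mu(z)=\phi^{t(z)+o(1)}(z)$.

Step 3. We show that $\mathcal T$ is countable. In a flow box, the levels of $(H,\lambda)$ are trajectories of $Z$. So a solution $t$ of $\mu(z)=\phi^t(z)$ at a regular point continues to all nearby points. Let $t\in\mathcal T$, and let $\lambda_j$ be the $\lambda$-coordinate of $z_j$. By Sard's theorem, which applies to $C^2$ functions in the plane, we may assume that $H(z_j)$ is a regular value of $H_{\lambda_j}$. The maps $\nu_j=\phi^{-t_j}\circ\mu_{\lambda_j}$ converge to $\nu=\phi^{-t}\circ\mu_0$ in $C^{k-1}$. Moreover, $\nu_j$ fixes pointwise the trajectory $\ell_j$ of $z_j$ in a fixed small disc.

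If the $\ell_j$ do not shrink to the origin, a Hausdorff limit of their arcs is a non-trivial continuum in $\Gamma$ that contains the origin and is fixed pointwise by $\nu$. For distinct close values $t,t'$, such continua have no common point $z\ne0$ near the origin. Indeed, $\phi^{t-t'}(z)=z$ would give $Z(z)=0$ by \eqref{eq/yorke}. By $(*)$, this case accounts for a locally finite set of values $t$.

Otherwise the $\ell_j$ are closed curves shrinking to the origin. In case (A), let $\xi$ be any direction, and take a point where $\ell_j$ is tangent to $\xi$. At this point $D\nu_j\xi=\xi$ and $\det D\nu_j=1$, so the image of $D\nu_j-1$ lies in $\R\xi$. If $m=3$, differentiating $\nu_j-\id$ twice along $\ell_j$ also gives $D^2\nu_j(\xi,\xi)\in\R\xi$. In the limit,
$$
D\nu(0)=1\qquad\text{and, if }m=3,\qquad D^2\nu(0)(\xi,\xi)\in\R\xi\ \text{ for all }\xi .
$$
For $m=2$ the first condition defines a discrete set of $t$, because $DZ(0)\ne0$. For $m=3$ the two conditions hold for at most one $t$. Otherwise the quadratic part of $Z$ would be radial, and the cubic part of $H_0$ would vanish by Euler's identity.

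In case (B), write $\nu_j(x,y)=(x',y')$. The form
$$
(y'-y)\,d(x+x')-(x'-x)\,d(y+y')
$$
is closed. It equals $dR_j$, where $R_j$ and $dR_j$ vanish on $\ell_j$. The functions $R_j$ converge to the analogous function $R$ for $\nu$, and $\hat R$ is not admissible by Lemma~\ref{lem/ovals} below. On the other hand, $\hat\nu=\exp X_Q$ with $Q=S-t\hat H_0$ of order at least 4. Hence the components of $d\hat R$, of $\hat\nu-\id$ and of $dQ$ generate the same ideal. For a series $\prod\pi_i^{a_i}$ without constant term, factored into irreducibles, the greatest common divisor of the partial derivatives is $\prod\pi_i^{a_i-1}$. So $Q$ is not admissible either, and (a) leaves at most one value of $t$.

Step 4. We claim that for every neighbourhood $N$ of the origin in $\Sigma$ there is a smaller one, $N'$, whose regular points all lie in one component of the regular set of $N$.

By Sard's theorem, $H_\lambda$ is constant on every continuum of its critical points. Near the origin and for small $\lambda$, no such continuum separates the plane. In case (B) this follows from Lemma~\ref{lem/ovals}. In case (A), a separating continuum would give two multiple zeros of $H_\lambda-\mathrm{const}$ on a line $y=c$, which is impossible since $\partial_x^mH\ne0$ and $m\le3$.

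Fix a small closed disc $E$ around the origin. Since $\beta$ is isolated, there is $\eta>0$ such that $|H_\lambda|>\eta$ at the critical points on $\partial E$, for all small $\lambda$. Choose a smaller disc $E'$ on which $|H_\lambda|<\eta$. Let $K$ be the union of $\partial E$ and the critical set of $H_\lambda$ in $E$. The component of $K$ containing $\partial E$ misses $E'$, since otherwise a critical continuum would join $E'$ to $\partial E$. The other components do not separate the plane. A planar compact set separates two points only if one of its components does. Thus any two regular points of $E'$ can be joined in $E\setminus K$. Finally, a fixed regular point of $H_0$ in $E'$ is regular for all small $\lambda$, which connects the different discs. This proves the claim.

Step 5. Take $\tau_0\in\mathcal T$ and an arbitrarily small $\delta>0$ with $\tau_0\pm\delta\notin\mathcal T$. In a small neighbourhood $N$, no regular point satisfies $\mu(z)=\phi^{\tau_0\pm\delta}(z)$. So the regular points with $\mu(z)=\phi^t(z)$ for some $|t-\tau_0|<\delta$ form an open and closed subset of the regular set of $N$. This subset accumulates at the origin. By Step 4, it contains all regular points of $N'$.
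\end{proof}

Steps 3 and 4 relied on the next lemma, which explains the admissibility condition.

\begin{lemma}\label{lem/ovals}
Let $R_j\to R$ in $C^\infty$ near $0\in\R^2$. Suppose that $R_j$ and $dR_j$ vanish on compact sets $K_j$ that separate the plane and shrink to the origin. Then $\hat R$ is not admissible.
\end{lemma}

\begin{proof}
Suppose that $\hat R$ is admissible of order $m$, and choose linear coordinates with $\partial_x^mR(0)\ne0$. Let $b$ be a bump function supported near 1 with $b(1)=1$. After passing to a rapidly converging subsequence, $R+\sum_jb(2^js)(R_j-R)$ is smooth in $(x,y,s)$. By Malgrange's preparation theorem, $R_j$ and $R$ coincide up to units with monic polynomials $w_j$ and $w$ of degree $m$ in $x$, and $w_j\to w$ in $C^\infty$.

Let $\Omega_j$ be a bounded component of $\R^2\setminus K_j$, and let the open interval $I_j$ be its projection to the $y$-axis. For $y\in I_j$, the infimum and supremum of the slice of $\Omega_j$ are distinct multiple roots of $w_j$. Let $f_j$ be the monic quadratic polynomial with these roots, so that $w_j=f_j^2g_j$.

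Let $V_d$ be the variety of monic complex polynomials of degree $m$ divisible by the square of a polynomial of degree $d$. The equations of $V_2$ hold for $w_j$ identically on $I_j$, hence for $\hat w$. So if $f^2$ is the largest monic square factor of $\hat w$, then $\deg_xf\ge2$. The degree in $x$ of a monic factor of $\hat w$ equals its order. Admissibility therefore gives $\deg_xf=2$ and $\det\operatorname{Hess}f(0)<0$. This means that the discriminant $\Delta(y)$ of $f$ satisfies
\begin{equation}\label{eq/discr}
\Delta''(0)>0.
\end{equation}
It also follows that there is a real polynomial $D$ vanishing on $V_3$ with $D(\hat w)\ne0$ in $\R[[y]]$. For large $j$, the function $D_j=D(w_j)$ has finitely many zeros in $I_j$, all of finite order.

We now show that the $f_j$ are smooth and converge to $f$. Let $\mathbf f,\mathbf g$ be monic polynomials of degrees 2 and $m-4$ with indeterminate coefficients. Let $A$ be the $\R$-algebra generated by the coefficients of $\mathbf f^2\mathbf g$; the coefficients of $\mathbf f$ and $\mathbf g$ are integral over $A$. Fix a coefficient $\psi$ of $\mathbf f$ and $i\ge0$. Outside $V_3$ the product $\mathbf f^2\mathbf g$ determines $\mathbf f$. Hence the finite extension
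$$
A\subset A'=A[D(\mathbf f^2\mathbf g)\psi^i]
$$
is bijective on complex points, and so it is subintegral. By \cite[Section 2]{Swan}, a finite subintegral extension is obtained by adjoining, finitely many times, an element whose square and cube are already present.

Substitute $(f_j,g_j)$ for $(\mathbf f,\mathbf g)$. The elements of $A$ become smooth functions on $I_j$. Joris' theorem \cite{Joris} says that a real function with smooth square and cube is smooth. So the elements of $A'$ become smooth functions too, and all $D_j\psi_j^i$ are smooth. Since $\psi_j$ is bounded, it is smooth after a correction at the zeros of $D_j$. Thus the discriminant $\Delta_j\ge0$ of $f_j$ is smooth on $I_j$.

Where $D_j\ne0$, the slice of $\Omega_j$ is the whole interval between the roots of $f_j$. Consequently $\Delta_j\to0$ at the ends of $I_j$, because $K_j$ contains no horizontal segment. So $\Delta_j$ attains its maximum at some $y_j\in I_j$.

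The Taylor coefficients at $y_j$ of each element of $A$ are bounded in $j$. By Lemma~\ref{lem/series}(ii) below, the same holds for $A'$, hence for every $D_j\psi_j^i$. The Taylor series of $D_j$ tend to $D(\hat w)\ne0$, so those of $\psi_j$ are bounded by Lemma~\ref{lem/series}(i). Any limit of the Taylor series of $f_j$ is a monic quadratic polynomial whose square divides $\hat w$, so it equals $f$. Therefore $\Delta''(0)=\lim\Delta_j''(y_j)\le0$, contradicting \eqref{eq/discr}.
\end{proof}

The following is a variant of the ring-theoretic lemmas of \cite{AM,BN}. A sequence of formal series is called \textit{bounded} if each coefficient forms a bounded sequence. We omit the index of the sequence.

\begin{lemma}\label{lem/series}
Let $D=\sum D_ly^l$ and $\psi=\sum\psi_ly^l$ be sequences of real formal series.

\textup{(i)} If $D\psi^i$ is bounded for every $i\ge0$, then $D_l\mathsf m$ is bounded for every $l$ and every monomial $\mathsf m$ in the coefficients of $\psi$.

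\textup{(ii)} If $\psi^2$ and $\psi^3$ are bounded, then so is $\psi$.
\end{lemma}

\begin{proof}
(i) Once the claim is known for $D_0$, the series $(D-D_0)/y$ satisfies the same hypothesis. So let $l=0$. Assume the claim for monomials in $\psi_0,\dots,\psi_{s-1}$, and put $\chi=\psi_s+\psi_{s+1}y+\cdots$. By the binomial formula, $D_0D\chi^{2i}$ is bounded. Its constant term is $(D_0\psi_s^i)^2$. Since a monomial of degree $i$ in $\psi_0,\dots,\psi_s$ is at most $\max_{r\le s}|\psi_r|^i$ in absolute value, the claim follows by induction on $s$.

(ii) Let $\mathfrak c$ be the set of sequences $c$ such that $c\,\mathsf m$ is bounded for all monomials $\mathsf m$, including 1. Note that $c^2\in\mathfrak c$ implies $c\in\mathfrak c$. By (i) with $D=\psi^2$, we have $\psi_s^2+2\sum_{r<s}\psi_r\psi_{2s-r}\in\mathfrak c$. By induction, $\psi_s\in\mathfrak c$ for all $s$.
\end{proof}

Theorem~\ref{thm/return} says nothing about the derivatives of $\tau$. The next result shows that no such information is needed.

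\begin{theorem}\label{thm/regularity}
Let $\beta$ be an arbitrary compact orbit of a $C^k$ integrable system, $2\le k\le\infty$, and let $X$ be a continuous vector field near $\beta$. Suppose that $X(z)=X_{u(z)}(z)$ at every regular point $z$, where $u(z)$ is a period of $z$ and the function $u$ is bounded. Then, near $\beta$, the field $X$ is the Hamiltonian vector field of a $C^k$ first integral, and its flow is 1-periodic.
\end{theorem}

\begin{proof}
Fix a finite $r$ with $1\le r\le k-1$, and work in a chart. Let $\mathcal P$ be the closure of the graph of $u$. Every point $a$ occurs in some pair $(a,u)\in\mathcal P$. For such a pair $X_u(a)=X(a)$, and $\nu=\Phi^{-u}$ fixes $a$. Moreover, $(D\nu(a)-1)^2=0$. At regular points this holds because $D\nu$ preserves $dF$ and is the identity on $\ker dF$, and it extends to $\mathcal P$ by continuity.

Let $\mathcal V$ be the space of polynomials of degree at most $r$, and let $[f]\in\mathcal V$ denote the Taylor polynomial of $f$ at $a$. The operator $Tf=[f\circ\nu]$ on $\mathcal V$ is unipotent. Applying its logarithm to the coordinate functions, define the polynomial vector field
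$$
Y_{a,u}=[X_u]+(\log T)(\id).
$$
It depends continuously on $(a,u)\in\mathcal P$. We will show that it is the Taylor polynomial of $X$.

Step 1. We claim that if $(z,u+w)\to(a,u)$ in $\mathcal P$ and $\rho=|z-a|$, then
\begin{equation}\label{eq/peano}
X(z)=Y_{a,u}(z)+o(\rho^r).
\end{equation}
The idea is to recover a vector field from the iterates of a map by interpolation; cf.~\cite{GV}. Let $\gamma(t)=\Phi^{tw}(z)$ and $d=2\dim\mathcal V$. Then $\gamma(1)=\nu(z)$, so $\dot\gamma(0)=O(\rho)$ by \eqref{eq/yorke}, and $\gamma(t)-a=O(\rho)$ for $0\le t\le d$. Since $\nu$ preserves $X_w$, we have $\gamma(i)=\nu^i(z)$ for $i=0,\dots,d$.

Put $Wf=[X_wf]$, and let $\epsilon_t\in\mathcal V^*$ be the evaluation at $\gamma(t)$. Taylor's formula gives $\dot\epsilon_t=\epsilon_tW+o(\rho^r)$ and $\epsilon_i=\epsilon_0T^i+o(\rho^r)$. Hence
$$
\epsilon_0e^{iW}=\epsilon_0T^i+o(\rho^r),\qquad i=0,\dots,d.
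$$
Let $\Pi$ be the polynomial of degree less than $d$ that interpolates $\log$ at the eigenvalues of $T\oplus e^W$, counted with multiplicity. These eigenvalues tend to 1 as $w\to0$, so the coefficients of $\Pi$ stay bounded. Since $\Pi(e^W)=W$ and $\Pi(T)=\log T$, we get $\epsilon_0W=\epsilon_0\log T+o(\rho^r)$. Applied to the coordinate functions, this is \eqref{eq/peano}.

Step 2. We compare two pairs $(a,u)$ and $(a,u+w)$ in $\mathcal P$, with operators $T$ and $T'$. Now $w$ need not be small, but $X_w(a)=0$. Therefore $T'=Te^{-W}$, and the factors commute. Let $W=W_s+W_n$ be the Jordan decomposition. Since $T$ and $T'$ are unipotent, $e^{W_s}=1$ and $\log T'=\log T-W_n$. Thus
$$
Y_{a,u+w}-Y_{a,u}=W_s(\id).
$$
The linear part of this difference is the semisimple part of $DX_w(a)$. If it is zero, then $W$ is nilpotent and the two polynomials coincide. If not, it is a real matrix with a non-zero eigenvalue in $2\pi\sqrt{-1}\,\mathbb Z$, so it has rank at least 2 and norm at least $2\pi$.

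Step 3. Let $\mathcal B_a$ be the set of linear parts of the fields $Y_{a,u}$ with $(a,u)\in\mathcal P$. It is finite by Step 2. We show that it has one element.

By \eqref{eq/peano} and compactness,
$$
\min_{B\in\mathcal B_a}|X(z)-X(a)-B(z-a)|=o(|z-a|)
$$
for every $a$. In particular, $X$ is locally Lipschitz. Any limit of the maps $\zeta\mapsto(X(a+s\zeta)-X(a))/s$ as $s\to0^+$ is continuous and agrees at each point with some $B\in\mathcal B_a$. Distinct elements of $\mathcal B_a$ agree only in codimension at least 2, so the limit is itself an element of $\mathcal B_a$. The set of limits is connected. Hence $X$ is differentiable at $a$, with $DX(a)\in\mathcal B_a$.

For $z$ near $a$, the matrix $DX(z)$ is close to some $B(z)\in\mathcal B_a$. Every element of $\mathcal B_a$ occurs as $B(z)$ for $z$ arbitrarily near $a$, since over a regular point $z$ the set $\mathcal P$ contains only $(z,u(z))$. Choose a covector $l$ and a basis $\xi_i$ such that each map $B\mapsto l(B\xi_i)$ is injective on $\mathcal B_a$. Derivatives have the intermediate value property, so $B(z)$ is constant on segments parallel to the $\xi_i$. It is therefore constant near $a$.

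Step 4. By Steps 2 and 3, $Y_{a,u}=Y_a$ depends only on $a$. By compactness, $Y_a$ is continuous in $a$, and $X(z)=Y_a(z)+o(|z-a|^r)$ for every $a$. Oliver's theorem \cite{Oliver} says that a bounded $r$-th Peano derivative existing on a whole interval is the ordinary $r$-th derivative. So the derivatives of $X$ of order at most $r$ along any fixed direction exist and are continuous in the point. The powers of directional derivatives span all constant coefficient operators. Thus the distributional derivatives of $X$ of order at most $r$ are continuous, and $X\in C^{k-1}$.

In particular, $u$ is $C^1$ on the regular set. Differentiating $\Phi^{u(z)}(z)=z$ gives $D\Phi^u=1-\sum X_{F_i}\otimes du_i$. This map is symplectic, so $\sum du_i\wedge dF_i=0$. Hence $\iota_X\omega$ is closed and $u$ is constant along orbits. The trajectory of $X$ through a regular point is then $\Phi^{tu(z)}(z)$, and by density the flow is 1-periodic. Finally, the integral of $\iota_X\omega$ over a loop is the symplectic area of the torus swept out by the loop. It vanishes because $\omega$ is exact near the isotropic torus $\beta$.
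\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm/main}
Let $\beta$ be an isolated compact corank 1 orbit of a $C^k$ integrable system $F$ with $n$ degrees of freedom. Suppose that the reduced Hamiltonian has order $m\le\min(3,k)$, or that $k=\infty$ and its Taylor series is admissible. Then near $\beta$ there are first integrals $J_1,\dots,J_{n-1}$ of class $C^k$ that generate a locally free $F$-preserving Hamiltonian $\mathbb T^{n-1}$ action, transitive on $\beta$.
\end{theorem}

\begin{proof}
Let $(0,v)$ be a period of $P$. As $z\to P$ in $\Sigma$, we have $\mu^q(z)=\Phi^{(0,qv+o(1))}(z)$ and, for bounded $t$, $\phi^t(z)=\Phi^{(t,o(1))}(z)$. Periods are constant along orbits. So by Theorem~\ref{thm/return}, every regular point $z$ near $\beta$ has a period $u(z)$ that tends to $u_*=(-\tau_0,qv)$ as $z\to\beta$.

By \eqref{eq/yorke}, two periods $u,u'$ of a point $a$ that are both close to $u_*$ satisfy $X_u(a)=X_{u'}(a)$. Hence $X_{u(z)}(z)$ extends continuously to a neighbourhood of $\beta$, and Theorem~\ref{thm/regularity} gives a periodic $C^k$ integral $J$ with $X_J=X_{(0,qv)}$ on $\beta$. Let $v$ run through a basis of the period lattice. The resulting integrals commute, since at regular points their differentials are combinations of the $dF_i$.
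\end{proof}

\begin{corollary}\label{cor/parabolic}
A parabolic orbit of a $C^k$ integrable system with two degrees of freedom, $3\le k\le\infty$, admits a free $F$-preserving circle action generated by a $C^k$ function.
\end{corollary}

\begin{proof}
The Hessian of $H_0$ has rank one, and the cubic part is non-zero on its kernel. So the orbit is isolated and $m=2$. Make the action of Theorem~\ref{thm/main} effective. An element fixing $P$ induces an area-preserving symmetry of $H_0$ of finite order. Its linear part is $\pm1$, and the cubic term excludes $-1$. The differential of this element at $P$ is then unipotent and of finite order, so the element is trivial.
\end{proof}

\section{Sharpness and persistence}

The class $C^k$ in Theorem~\ref{thm/main} cannot be replaced by $C^{k+1}$. Indeed, in the parabolic model replace $\lambda$ by $\lambda+b(\varphi)$ in both integrals, with $b\in C^k\setminus C^{k+1}$. The parabolic orbit becomes the graph of $-b$, and this curve is not a trajectory of any $C^{k+1}$ Hamiltonian. The admissibility condition is sharp as well.

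\begin{theorem}\label{thm/converse}
Let $H_0$ be a smooth germ at $0\in\R^2$ whose Taylor series is not admissible. Then $H_0$ is the reduced Hamiltonian of a closed orbit $\beta$ of a $C^\infty$ integrable system $F$ with two degrees of freedom, such that no continuous $F$-preserving circle action near $\beta$ is transitive on $\beta$.
\end{theorem}

\begin{proof}
Step 1. Let $U\subset\R^2$ be a disc or a strip around the origin, and let $H_\lambda$, $S_\lambda$ be smooth families of functions on $U$. Assume that $S_0=0$, that $|\partial_\lambda S|\le1/2$, and that the flow of $S_\lambda$ is complete with time-1 map $\mu_\lambda$ preserving $H_\lambda$. The time-1 map of $\lambda+S$ generates a free and proper $\mathbb Z$ action on
$$
\bigl(U\times(-\varepsilon,\varepsilon)\times\R,\ dx\wedge dy+d\lambda\wedge d\varphi\bigr).
$$
The map $F=(H,\lambda)$ descends to the quotient. The orbit $\beta=\{x=y=\lambda=0\}$ has reduced Hamiltonian $H_0$ and generates the fundamental group.

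Suppose that a circle action as in the statement exists. Then all its orbits near $\beta$ are homotopic to $q\beta$ for one $q\ne0$. A strict local extremum $c$ of $H_\lambda$ is isolated in its level, so the lifted orbit through $(c,\lambda,0)$ stays in the line $\{(c,\lambda)\}\times\R$. Hence $\mu_\lambda^q(c)=c$ for all such $(c,\lambda)$ near the origin. We construct $H$ and $S$ for which this fails for every $q$.

Step 2. By Borel's lemma, there are smooth $f,g$ such that $H_0-f^2g$ is flat, $f$ and $df$ vanish at 0, and $\operatorname{Hess}f(0)\ge0$. Let $\chi$ be a bump function equal to 1 near the origin, and put
\begin{gather*}
f_j=f+(x^2+y^2)/j-\varepsilon_j,\qquad g_j=g+1/j,\\
H^j=H_0-\chi(jx,jy)(H_0-f^2g)+f_j^2g_j-f^2g.
\end{gather*}
For large $j$ and sufficiently small $\varepsilon_j>0$, the set $f_j=0$ contains a small oval around the origin. Near it $H^j=f_j^2g_j=\pm h_j^2$ with $dh_j\ne0$. The ovals shrink to the origin, and $H^j\to H_0$ in $C^\infty$.

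Take action-angle coordinates $(I,\theta\bmod1)$ for $h_j$ in a thin annulus around the oval $I=0$. Let $S^j$ be $1/N_j$ times a function of $I$ that is supported in the annulus and equals $I$ near the oval. Let $V^j=\eta_j\chi_j(I)\cos2\pi N_j\theta$, where $\chi_j=1$ near 0 and $S^j=I/N_j$ near the support of $\chi_j$. The flow of $S^j$ preserves $H^j$, and its time-1 map preserves $V^j$. This map permutes cyclically $N_j$ strict local extrema of $H^j+V^j$ on the oval.

Choose the integers $N_j\to\infty$ large, then $\eta_j>0$ small, and pass to a subsequence. We may then assume that $H^j-H_0$, $S^j$ and $V^j$ have $C^j$ norms at most $4^{-j^2}$. Let $b_1,b_2,b_3$ be bump functions supported in $(3/4,5/4)$, with $b_i=1$ on the support of $b_{i+1}$ and $b_3(1)=1$. The required families are
\begin{align*}
H_\lambda&=H_0+\sum_j\bigl(b_1(2^j\lambda)(H^j-H_0)+b_3(2^j\lambda)V^j\bigr),\\
S_\lambda&=\sum_jb_2(2^j\lambda)S^j.
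\end{align*}

If $\hat H_0\ne0$, regular points are automatically dense near $\beta$. If $\hat H_0=0$, they are dense in $\operatorname{supp}S$, where $\partial_I^2H\ne0$ for $\lambda\ne0$. On the open set $\{\lambda\ne0\}\setminus\operatorname{supp}S$ we make them dense by a generic perturbation of $H$, small enough in the Whitney topology to extend smoothly by zero.
\end{proof}

For $H_0=(x^2+y^2)^2$ the orbit is isolated, so the bound $m\le3$ cannot be raised. The assumption that $\beta$ is isolated cannot be dropped either, even for $m=2$. To see this, apply Step 1 to the strip $|x|<1/2$ with
$$
H_\lambda=x^2+e^{-1/\lambda^2}\cos(2\pi y/\lambda),\qquad S_\lambda=\lambda x .
$$
For $\lambda\ne0$ the map $\mu_\lambda$ is a translation, and no minimum of $H_\lambda$ is periodic.

In the positive direction, the proof of Theorem~\ref{thm/main} is stable under perturbations.

\begin{corollary}\label{cor/persistence}
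Under the assumptions of Theorem~\ref{thm/main}, there is a neighbourhood $V$ of $\beta$ with the following property. Every $C^k$ integrable system $F'$ on $(M,\omega)$ that is sufficiently $C^k$-close to $F$ has commuting periodic $C^k$ integrals $J_1',\dots,J_{n-1}'$ on an invariant open set containing $V$. Moreover, $J_i'\to J_i$ in $C^k(V)$ as $F'\to F$.
\end{corollary}

\begin{proof}
Use $G'$ as the coordinate $\lambda$ on $\Sigma$. Then $H'\to H$ in $C^k$, while $Z'\to Z$ and $\mu'\to\mu$ in $C^{k-1}$. Steps 3 and 4 of the proof of Theorem~\ref{thm/return} use only the convergence of these data to the unperturbed data at $\lambda=0$. So $\mathcal T$ remains countable if $z_j$ is allowed to be a regular point of a system $F_j\to F$, and $N'$ can be chosen independently of $F'$. The solution of $\mu^q(z)=\phi^t(z)$ at one fixed regular point of $N'$ persists. Step 5 now shows that, in a fixed neighbourhood of $\beta$, all regular points of $F'$ have periods close to $u_*$. The proofs of Theorems~\ref{thm/regularity} and~\ref{thm/main} apply in this neighbourhood and give $J'$.

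Let $F_j\to F$ and $a_j\to a$. Along a subsequence, the Taylor polynomials $Y_{a_j,u_j}$ of the perturbed generators converge to $Y_{a,u}$. Here $u$ is a period of $a$ for $F$ that is close to $u_*$, and $D\Phi^u(a)$ is unipotent. Compare $u$ with a period $u+w$ such that $(a,u+w)\in\mathcal P$. Since $w$ is small, $X_w(a)=0$ by \eqref{eq/yorke}, and $\|DX_w(a)\|<2\pi$. Step 2 of the proof of Theorem~\ref{thm/regularity} gives $Y_{a,u}=Y_a$. Hence $X_{J'}\to X_J$ in $C^{k-1}$, and it remains to normalise $J'(P)=J(P)$.
\end{proof}

\section{Discussion}

For isolated corank 1 orbits of $C^\infty$ systems, Theorems~\ref{thm/main} and~\ref{thm/converse} describe exactly the reduced Hamiltonians that force a torus action. The only obstruction is that a small perturbation of the reduced Hamiltonian may have a closed curve of critical points. Such a curve can be broken into an arbitrarily long chain of islands permuted by the return map.

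Two questions in finite smoothness are not settled here. For admissible singularities of order at least 4 we have treated only $k=\infty$, and the least sufficient $k$ remains to be found. In higher corank, Theorem~\ref{thm/regularity} shows that no derivatives are lost once a continuous generator with bounded periods is known. It would be interesting to know the least smoothness under which such periods exist.

\end{document}
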